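\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\jy}{\langle y\rangle}

\title{A short proof of small data global existence and decay\\ for two dimensional wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wong proved global existence and pointwise decay for the wave-map model $\Box\phi=\phi\,\eta(\dd\phi,\dd\phi)$ on $\R^{1,2}$, with small, compactly supported data. We give a proof of about one page. A classical change of unknown turns the model into the free wave equation, and H\"older's inequality applied to Poisson's formula then gives all the pointwise estimates, with the same number of derivatives and without the logarithmic loss. Since the change of unknown is special to the scalar case, we add an independent short argument for the full wave-map system. It obtains Wong's pointwise estimates and weighted energy bounds from one energy inequality and one product estimate.
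\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem on $\R^{1,2}$ for
\begin{equation}\label{eq:model}
\Box\phi=\phi\cdot\eta(\dd\phi,\dd\phi),
\end{equation}
where $\phi$ is real valued, $\eta=\mathrm{diag}(-1,1,1)$ and $\Box=-\partial_t^2+\Delta$. The equation is a model for the wave-map system, which in normal coordinates on the target takes the form
\begin{equation}\label{eq:system}
\Box\phi^C=\sum_{A,B=1}^N\Gamma^C_{AB}(\phi)\,\eta(\dd\phi^A,\dd\phi^B),\qquad \Gamma(0)=0 .
\end{equation}

The obstacle to a direct energy argument is the undifferentiated factor $\phi$, whose $L^2$ norm is controlled in two dimensions by neither the standard nor the conformal energy. Wong \cite{Wong} overcame it by working on hyperboloids. His proof combines a weighted Sobolev inequality, two energy identities, a logarithmic Hardy inequality, and a pointwise bound for a twisted derivative. These feed into a six-term decomposition of the null form, two families of quadrilinear estimates, and a bootstrap.

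Our purpose is to show that his main theorem needs none of these steps. In its short form, the result is the following.

\begin{thm}\label{thm:intro}
Fix an integer $k\ge3$. If $\phi_0,\phi_1\in C_0^\infty(B(0,1))$ and $\|\phi_0\|_{H^{k+1}}+\|\phi_1\|_{H^k}$ is small enough, then \eqref{eq:model} has a global solution with $(\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1)$, and $\sup_x|\phi(t,x)|\lesssim(1+|t|)^{-1/2}$.
\end{thm}

The precise form, Theorem~\ref{thm:main}, contains every estimate in the main theorem of \cite[\S6]{Wong}. The idea is that \eqref{eq:model} is the wave-map equation into the line with metric $e^{-\phi^2}\dd\phi^2$, so that arc length along the target is a free wave. The complete proof occupies Sections~\ref{sec:linear} and~\ref{sec:main}.

Section~\ref{sec:system} is not needed for that theorem. It treats the system \eqref{eq:system}, where no linearization is available, and it also recovers the weighted energy bounds obtained in the course of Wong's proof. There we keep his logarithm, his foliation and one of his two energies, but work in coordinates in which the nonlinearity is handled by a single product estimate.

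The ingredients have a history. The change of unknown is Nirenberg's trick, recorded in \cite{Kl80}. Nakanishi and Ohta \cite{NO} applied it to scalar equations of wave-map type, so bare existence for \eqref{eq:model} is implicit in their work. The same device underlies Sideris' solutions with values in a geodesic \cite{Sid}, which are mentioned in \cite[\S7]{Wong}. The decay rate of free waves that we use is also classical. What we add in the scalar case is the observation that its $H^2\times H^1$ form yields the whole of Wong's theorem, derivative count included.

For systems, small data global existence was known before \cite{Wong}, through Katayama's theorem on cubic null nonlinearities \cite{Kat} and the much deeper critical theory of Tataru \cite{Tat} and Tao \cite{Tao}. For the approach by conformal compactification see \cite{Chr,CB,CBG}. The conformal energy on hyperboloids is due to Ma and Huang \cite{MH} and to Wong; see also \cite{Ma}. Our contribution in Section~\ref{sec:system} is a shorter route from that energy to the nonlinear result.

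\section{Decay of linear waves}\label{sec:linear}

As in \cite{Wong}, data are prescribed at $t=2$ and are supported in the closed unit disc $B$. By finite speed of propagation, solutions for $t\geq 2$ are supported in
\[
\cK=\{t\ge2,\ |x|\le t-1\}.
\]
On $\cK$ the function $\tau=\sqrt{t^2-|x|^2}$ satisfies
\begin{equation}\label{eq:tau}
\tau^2\ge 2t-1\ge\max(t,3).
\end{equation}

\begin{prop}\label{prop:linear}
Let $\Box u=0$, with data $(f,g)\in H^2\times H^1$ supported in $B$. Then on $\cK$
\[
|u|\lesssim\tau^{-1}\big(\|f\|_{H^2}+\|g\|_{H^1}\big).
\]
\end{prop}

\begin{proof}
By density we may take $f,g$ smooth. For $t\le3$ we have $\tau\le 3$, and the claim follows from the energy estimate and $H^2\subset L^\infty$. Let $t\ge3$ and put $T=t-2$, so that $T\ge1$ and $t\le3T$. Poisson's formula \cite[\S2.4.1]{Evans} reads
\[
u(t,x)=\frac1{2\pi}\int_{|z-x|<T}\frac{T^{-1}\big[f(z)+(z-x)\cdot\nabla f(z)\big]+g(z)}{\sqrt{T^2-|z-x|^2}}\,\dd z .
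\]
The numerator is bounded by $h=|f|+|\nabla f|+|g|$, which is supported in $B$. By Sobolev embedding, $\|h\|_{L^4}\lesssim\|f\|_{H^2}+\|g\|_{H^1}$.

Set $\kappa(z)=T-|z-x|$. For $z\in B$ with $\kappa>0$ we have $t-|x|\le\kappa+3$, and so
\[
\tau^2\le2t(t-|x|)\le6T(\kappa+3),\qquad T^2-|z-x|^2\ge T\kappa .
\]
Therefore
\begin{equation}\label{eq:kernel}
\tau|u(t,x)|\lesssim\int_{B\cap\{\kappa>0\}}h\,(1+\kappa^{-1/2})\,\dd z .
\end{equation}
The level sets of $\kappa$ are circles about $x$. Each meets $B$ in an arc of length at most $2\pi$, since the arc lies on the boundary of a convex subset of $B$. Splitting at $\kappa=1$ and using polar coordinates about $x$,
\[
\int_{B\cap\{\kappa>0\}}\kappa^{-2/3}\,\dd z\le\pi+2\pi\int_0^1\kappa^{-2/3}\,\dd\kappa=7\pi .
\]
H\"older's inequality in \eqref{eq:kernel}, with exponents $4$ and $4/3$, completes the proof.
\end{proof}

Let $Z^\alpha$ denote any string of $|\alpha|$ vector fields chosen from
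\[
\partial_t,\quad\partial_{x^i},\quad L^i=t\partial_{x^i}+x^i\partial_t,\quad x^1\partial_{x^2}-x^2\partial_{x^1},\quad S=t\partial_t+x\cdot\nabla_x ,
\]
and let $L^\alpha$ denote a string made only of the boosts $L^1,L^2$.

\begin{cor}\label{cor:linear}
If moreover $(f,g)\in H^{k+1}\times H^k$, then on $\cK$
\[
|Z^\alpha u|\lesssim\tau^{-1}\big(\|f\|_{H^{k+1}}+\|g\|_{H^k}\big),\qquad|\alpha|\le k-1 .
\]
\end{cor}

\begin{proof}
We have $[\Box,S]=2\Box$, and the other fields commute with $\Box$. Thus $Z^\alpha u$ is a free wave with data supported in $B$. The operator $Z^\alpha$ has order at most $k-1$ and polynomial coefficients, and $\partial_t^2u=\Delta u$. Hence these data are bounded in $H^2\times H^1$ by $\|f\|_{H^{k+1}}+\|g\|_{H^k}$, and Proposition~\ref{prop:linear} applies.
\end{proof}

\section{Two-dimensional wave-maps: the model equation}\label{sec:main}

\begin{thm}\label{thm:main}
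For each integer $k\ge3$ there is $\epsilon_0>0$ with the following property. Let $\phi_0,\phi_1$ be supported in $B$, with
\begin{equation}\label{eq:small}
\epsilon:=\|\phi_0\|_{H^{k+1}}+\|\phi_1\|_{H^k}\le\epsilon_0 .
\end{equation}
Then \eqref{eq:model} has a unique classical solution on $[2,\infty)\times\R^2$ with $(\phi,\partial_t\phi)|_{t=2}=(\phi_0,\phi_1)$. It is supported in $\cK$, where
\begin{equation}\label{eq:main}
|Z^\alpha\phi|\lesssim\frac{\epsilon}{\tau},\qquad0\le|\alpha|\le k-1 .
\end{equation}
\end{thm}

\begin{rmk}
Wong assumes $k\ge4$ and concludes that
\begin{equation}\label{eq:wong}
|\partial_tL^\alpha\phi|\lesssim\frac\epsilon\tau\quad(|\alpha|\le k-2),\qquad
|L^\alpha\phi|\lesssim\frac\epsilon\tau\quad(1\le|\alpha|\le k-1),\qquad
|\phi|\lesssim\frac{\epsilon\ln\tau}{\tau}.
\end{equation}
All three follow from \eqref{eq:main}, the last without the logarithm. Theorem~\ref{thm:intro} follows from \eqref{eq:main} and \eqref{eq:tau} by translating and reflecting time.
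\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F(a)=\int_0^ae^{-b^2/2}\,\dd b$. This is a diffeomorphism of $\R$ onto the interval $(-\sqrt{\pi/2},\sqrt{\pi/2})$, which contains $[-1,1]$. Call its inverse $G$. Since $F''(a)=-aF'(a)$, every $C^2$ function $\phi$ satisfies
\begin{equation}\label{eq:nirenberg}
\Box F(\phi)=F'(\phi)\big[\Box\phi-\phi\,\eta(\dd\phi,\dd\phi)\big].
\end{equation}
So $\phi$ solves \eqref{eq:model} exactly when $F(\phi)$ is a free wave. This gives uniqueness.

For existence, let $u$ be the free wave with data $(F(\phi_0),F'(\phi_0)\phi_1)$, which are supported in $B$. The function $F$ is entire with $F(0)=0$, and $H^k$ and $H^{k+1}$ are algebras. Hence for $\epsilon\le1$ these data have norm $\lesssim\epsilon$ in $H^{k+1}\times H^k$. By Sobolev embedding $u\in C^{k-1}\subset C^2$, and Corollary~\ref{cor:linear} gives
\begin{equation}\label{eq:u}
|Z^\beta u|\lesssim\epsilon/\tau,\qquad|\beta|\le k-1 .
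\end{equation}
In particular $|u|\le1$ for all $t\geq2$ if $\epsilon_0$ is small. Then $\phi=G(u)$ is defined for all $t\ge2$, is supported in $\cK$, takes the given data, and solves \eqref{eq:model} by \eqref{eq:nirenberg}.

All derivatives of $G$ are bounded on $[-1,1]$, and $G(0)=0$. Thus $|\phi|\lesssim|u|$. For $1\le|\alpha|\le k-1$, the chain rule writes $Z^\alpha\phi$ as a finite sum of terms
\[
G^{(m)}(u)\,Z^{\beta_1}u\cdots Z^{\beta_m}u,\qquad m\ge1,\quad|\beta_1|+\dots+|\beta_m|=|\alpha| .
\]
By \eqref{eq:u} each term is $\lesssim(\epsilon/\tau)^m\le\epsilon/\tau$. This proves \eqref{eq:main}.
\end{proof}

\begin{rmk}
The rate is optimal. If $\phi_0=0$, Poisson's formula gives $t\,\phi(t,0)\to\frac1{2\pi}\int\phi_1\,\dd x$ as $t\to\infty$.
\end{rmk}

\begin{rmk}[Non-compact data]
For arbitrary smooth data, split the data of $u$ by a partition of unity made of translates of one bump function, subordinate to the unit discs $B_j$ centered at $j\in\mathbb Z^2$. Proposition~\ref{prop:linear} and \eqref{eq:tau}, applied to each piece, give
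\[
\sup_x|u(t,x)|\lesssim t^{-1/2}\sum_j\big(\|\phi_0\|_{H^2(B_j)}+\|\phi_1\|_{H^1(B_j)}\big)
\]
whenever the sum is at most $1$. If the sum is small, $G(u)$ is again a global solution. By Cauchy--Schwarz it suffices that $(1+|x|^2)^{a/2}(\phi_0,\phi_1)$ be small in $H^2\times H^1$ for a fixed $a>1$. This replaces the super-exponential weights of \cite[\S8]{Wong}.
\end{rmk}

\section{Extension to systems}\label{sec:system}

We now turn to \eqref{eq:system}. The solutions will be uniformly small, so after a cut-off we may take $\Gamma$ smooth on all of $\R^N$. Let $\Sigma_\tau$ be the level sets of $\tau$, let $K=(t^2+|x|^2)\partial_t+2t\,x\cdot\nabla_x$, and write $L\psi=(L^1\psi,L^2\psi)$. The two energies of \cite{Wong} are
\[
\mathcal E_\tau[\psi]^2=\int_{\Sigma_\tau}\frac{|L\psi|^2+\tau^2|\partial_t\psi|^2}{t^2}\,\dd x,\qquad
\mathcal F_\tau[\psi]^2=\int_{\Sigma_\tau}\frac{\tau^2|L\psi|^2+|K\psi+t\psi|^2}{t^2}\,\dd x .
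\]

\begin{thm}\label{thm:system}
Let $k\ge3$. There is $\epsilon_0>0$, depending on $k$ and $\Gamma$, such that all $\R^N$-valued data supported in $B$ and satisfying \eqref{eq:small} give a solution of \eqref{eq:system} for all $t\ge2$. It is supported in $\cK$, obeys \eqref{eq:wong}, and satisfies
\[
\mathcal E_\tau[L^\alpha\phi]+\mathcal F_\tau[L^\alpha\phi]\lesssim\epsilon,\qquad|\alpha|\le k,\quad\tau\ge2 .
\]
\end{thm}

We use the coordinates
\[
s=\ln\tau,\qquad y=x/\tau,\qquad\text{so that}\quad\jy:=\sqrt{1+|y|^2}=t/\tau .
\]
From now on $\nabla$, $\Delta$ and $L^2$ norms refer to $y\in\R^2$ at fixed $s$, and $D=y\cdot\nabla$. All functions are supported in $\cK$ and are considered for $s\ge s_0:=\ln2$. By \eqref{eq:tau},
\begin{equation}\label{eq:supp}
|y|\le\jy\le\tau\quad\text{on their supports.}
\end{equation}
We have $S=\partial_s$ and $L^i=\jy\partial_{y^i}$. Since $K=tS+x\cdot L$ and $\tau^2\partial_t=tS-x\cdot L$, it follows that for $w=\tau\psi$
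\begin{equation}\label{eq:fields}
K\psi+t\psi=\jy(\partial_s+D)w,\qquad\tau\partial_t\psi=\frac{\jy}{\tau}(\partial_s-D-1)w .
\end{equation}
The metric is $\tau^2(-\dd s^2+h)$, where $h$ is the hyperbolic metric, with inverse $\delta^{ij}+y^iy^j$ and Laplacian $\Delta+D^2+D$. Hence
\begin{equation}\label{eq:null}
\tau^2\eta(\dd a,\dd b)=-\partial_sa\,\partial_sb+\nabla a\cdot\nabla b+Da\,Db
\end{equation}
and $\tau^2\Box=-\partial_s^2-\partial_s+\Delta+D^2+D$. Conjugating the last operator by $\tau=e^s$ gives
\begin{equation}\label{eq:P}
Pw:=\tau^3\Box(\tau^{-1}w)=\Delta w-(\partial_s-D-1)(\partial_s+D)w .
\end{equation}
The boosts commute with $\tau$, $\partial_s$ and $\Box$, and therefore with $P$. Define
\[
E[w]^2=\|\nabla w\|_{L^2}^2+\|(\partial_s+D)w\|_{L^2}^2 .
\]
By \eqref{eq:fields} and $\dd x=\tau^2\dd y$, we have $E[\tau\psi]=\mathcal F_\tau[\psi]$. The conformal energy inequality of \cite{MH,Wong} now has a very short proof.

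\begin{lem}\label{lem:energy}
$\displaystyle E[w](s_1)\le E[w](s_0)+\int_{s_0}^{s_1}\|Pw\|_{L^2}\,\dd s$.
\end{lem}

\begin{proof}
Put $p=(\partial_s+D)w$ and $q=\nabla w$. By \eqref{eq:P} and $\nabla D=(D+1)\nabla$,
\[
\partial_sp=(D+1)p+\operatorname{div}q-Pw,\qquad\partial_sq=-(D+1)q+\nabla p .
\]
The operator $D+1$ is antisymmetric on $L^2(\R^2)$. Hence $\frac12\frac{\dd}{\dd s}E[w]^2=-\int p\cdot Pw\,\dd y$, and Cauchy--Schwarz gives the claim.
\end{proof}

The nonlinearity will be estimated in the norms
\[
\|f\|_{(m)}=\sum_{|\alpha|\le m}\|\jy^{-1}L^\alpha f\|_{L^2}.
\]
Part (a) below is a form of the Sobolev inequality on hyperboloids \cite[Lemma 7.6.1]{Hor}.

\begin{lem}\label{lem:algebra}
Let $k\ge3$. With constants independent of $s$:
\begin{enumerate}
\item[(a)] $\sup|f|\lesssim\|f\|_{(2)}$;
\item[(b)] $\|fg\|_{(k)}\lesssim\|f\|_{(k)}\|g\|_{(k)}$, and $\|\Gamma(f)\|_{(k)}\lesssim\|f\|_{(k)}$ whenever $\|f\|_{(k)}\lesssim1$;
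\item[(c)] $\|\nabla f\|_{(k)}+\|Df\|_{(k)}\lesssim\|Lf\|_{(k)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\omega=y/\jy$. On the disc with center $y_0$ and radius $\langle y_0\rangle/2$ we have $\jy\approx\langle y_0\rangle$. The embedding $H^2\subset L^\infty$, rescaled to this disc, gives
\[
|f(y_0)|\lesssim\sum_{j\le2}\|\jy^{j-1}\nabla^jf\|_{L^2}.
\]
Since $\jy\partial_{y^i}=L^i$ and $\jy^2\partial_{y^i}\partial_{y^j}=L^iL^j-\omega^iL^j$, this is (a).

For (b), expand by the Leibniz and chain rules, using $|\Gamma(f)|\lesssim|f|$ for the undifferentiated term. In each product, every factor other than one of highest order carries at most $\lfloor k/2\rfloor\le k-2$ boosts, and so is bounded pointwise by (a).

For (c), write $\nabla=\jy^{-1}L$ and $D=\omega\cdot L$. All boost derivatives of the coefficients are bounded, because $L^i\omega^j=\delta^{ij}-\omega^i\omega^j$ and $L^i\jy^{-1}=-\omega^i\jy^{-1}$.
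\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Let $v=\tau\phi$ and $X(s)=\sum_{|\alpha|\le k}E[L^\alpha v](s)$.

\emph{Local theory.} We use the standard local theory of semilinear wave equations (see \cite[\S6.4]{Hor}): the problem is well posed in $H^{k+1}\times H^k$ on spacelike slices, and a solution continues, with any additional smoothness, while this norm stays bounded. In particular we may assume that the data are smooth. For small $\epsilon$ the solution exists on $2\le t\le5/2$, a slab which contains $\cK\cap\{\tau\le2\}$. There the usual energy estimates give \eqref{eq:wong}, as well as $X(s_0)\le C_0\epsilon$. From $s=s_0$ on we evolve in the variable $s$.

\emph{Quantities controlled by $X$.} For any $w$ we have $\jy^{-1}|Lw|=|\nabla w|$ and $\jy^{-1}|\partial_sw|\le|(\partial_s+D)w|+|\nabla w|$. Therefore
\begin{equation}\label{eq:derivs}
\|Lv\|_{(k)}+\|\partial_sv\|_{(k)}\lesssim X .
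\end{equation}
By Lemma~\ref{lem:algebra}(a), $|\nabla v|=\jy^{-1}|Lv|\lesssim\jy^{-1}X$. Integrating radially inward from $|y|=\tau$, where $v$ vanishes, we find on the support of $v$ that
\begin{equation}\label{eq:log}
|v|\lesssim X\int_{|y|}^\tau\frac{\dd r}{\sqrt{1+r^2}}\le X\ln\frac{3\tau}{\jy}\lesssim sX .
\end{equation}
As $\int_{|y|\le\tau}\jy^{-2}\dd y\lesssim s$, this and \eqref{eq:derivs} give
\begin{equation}\label{eq:v}
\|v\|_{(k+1)}\lesssim s^2X .
\end{equation}
By \eqref{eq:supp}, \eqref{eq:derivs} and \eqref{eq:v}, the solution continues as long as $X$ stays bounded.

\emph{The energy bound.} By \eqref{eq:null} and \eqref{eq:P}, the system reads
\[
Pv^C=e^{-s}\sum_{A,B}\Gamma^C_{AB}(e^{-s}v)\Big[-(\partial_sv^A-v^A)(\partial_sv^B-v^B)+\nabla v^A\cdot\nabla v^B+Dv^A\,Dv^B\Big].
\]
Suppose $X\le1$. Then $\|e^{-s}v\|_{(k)}\lesssim e^{-s}s^2X\lesssim1$, so Lemma~\ref{lem:algebra} with \eqref{eq:derivs} and \eqref{eq:v} gives
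\[
\|Pv\|_{(k)}\lesssim e^{-2s}(s^2X)^3 .
\]
By \eqref{eq:supp}, $\|PL^\alpha v\|_{L^2}=\|L^\alpha Pv\|_{L^2}\le e^s\|Pv\|_{(k)}$ for $|\alpha|\le k$. Lemma~\ref{lem:energy} now yields
\[
X(s_1)\le C_0\epsilon+C\int_{s_0}^{s_1}s^6e^{-s}X(s)^3\,\dd s
\]
as long as $X\le1$ on $[s_0,s_1]$. The function $s^6e^{-s}$ is integrable. So for small $\epsilon$, the bound $X\le3C_0\epsilon$ on $[s_0,s_1]$ improves itself to $X\le2C_0\epsilon$. By continuity the solution is global and $X\lesssim\epsilon$, which is the claimed bound for $\mathcal F_\tau$.

\emph{Decay.} The second estimate in \eqref{eq:wong} follows from \eqref{eq:derivs} and Lemma~\ref{lem:algebra}(a), and the third is \eqref{eq:log}. For the first, let $w=L^\alpha v$ with $|\alpha|\le k-2$. By \eqref{eq:fields} and \eqref{eq:supp},
\[
\tau|\partial_tL^\alpha\phi|\le|\partial_sw|+|Lw|+\frac{\jy}{\tau}|w| .
\]
The first two terms are $\lesssim\epsilon$ by \eqref{eq:derivs} and Lemma~\ref{lem:algebra}(a), and so is the third if $|\alpha|\ge1$. If $|\alpha|=0$, use \eqref{eq:log} and the boundedness of $\lambda\ln(3/\lambda)$ for $\lambda=\jy/\tau\in(0,1]$.

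\emph{The energy $\mathcal E_\tau$.} For any $w=\tau\psi$, \eqref{eq:fields} gives
\[
\tau^2\mathcal E_\tau[\psi]^2=\|\nabla w\|_{L^2}^2+\|(\partial_s+D)w-2Dw-w\|_{L^2}^2 .
\]
From $\int|w|^2\,\dd y=-\int w\cdot Dw\,\dd y$ and \eqref{eq:supp} we get $\|w\|_{L^2}\le\|Dw\|_{L^2}\le\tau\|\nabla w\|_{L^2}$. Hence $\mathcal E_\tau[\psi]\lesssim E[w]=\mathcal F_\tau[\psi]$. Taking $\psi=L^\alpha\phi$ completes the proof.
\end{proof}

\end{document}
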